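# Viscosity spectral functions of resonant quantum gases at third order in the fugacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the high-temperature expansion of the viscosity spectral functions from second to third order in the fugacity $z$ for three-dimensional gases at infinite scattering length $a$. For the two-component Fermi gas we obtain the shear viscosity, and the coefficient of $1/a^2$ in the bulk viscosity, at every nonzero frequency. Both are absolutely convergent integrals over Bessel series. The Bessel orders are three-body scaling exponents, and all coefficients are given in closed form. The shear result rests on an identity that expresses the time derivative of the stress through the $s$- and $d$-wave amplitudes of a pair at contact. For the unitary Bose gas, whose bulk viscosity first appears at order $z^3$, we find a closed expression with Efimov log-periodicity.

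## I. Introduction

A gas at a Feshbach resonance has no small interaction parameter, and few statements about its dissipation are exact. Its response to a uniform oscillating strain is described by the shear and bulk viscosity spectral functions

$$
\eta(\omega)=\frac{\operatorname{Im}\chi_{\Pi_{xy}}(\omega)}{\omega},\qquad \zeta(\omega)=\frac{\operatorname{Im}\chi_{\mathcal O}(\omega)}{\omega},\qquad \mathcal O=\frac{\Pi_{ii}-2H}{3}. \tag{1}
$$

Here $\Pi_{ij}$ is the volume-integrated stress tensor, $\chi_X$ is the retarded response of $X$ per unit volume, and $\hbar=m=k_B=1$. Sum rules and high-frequency tails connect these functions to the contact density $C$ [1–4], but leave the spectrum at $\omega\sim T$ undetermined.

When the thermal wavelength $\lambda=\sqrt{2\pi\beta}$ is small compared with the particle spacing, one can expand in $z=e^{\beta\mu}$. Hofmann [5] and Nishida [6] obtained both spectral functions to order $z^2$ for any scattering length, and Enss [7] obtained the bulk viscosity. Later work corrected the Kubo formula at zero frequency [8] and resummed the static limit [9,10].

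Much less is known at third order. Nishida [6] expressed the $z^3$ term of $\zeta(\omega)$ through integrals over the three-body $T$ matrix, which were left unevaluated. Maki and Ordóñez [11] treated a one-dimensional gas with only three-body forces. The solution of the unitary three-body problem [12,13] has been used for static quantities, namely the third virial coefficient [14,15] and the two- and three-body contacts [16,17]. We are not aware of an explicit third-order result for either spectral function in three dimensions, or of any third-order expression for $\eta(\omega)$.

Our main results are the $z^3$ terms of $\eta(\omega)$ and $a^2\zeta(\omega)$ for the unitary Fermi gas, Eqs. (28)–(30) and (32)–(34). They contain all three-body scattering and exchange processes. Evaluating them requires neither an integral equation nor a numerical continuation from imaginary frequencies.

We also solve a problem raised in Ref. [5], the bulk viscosity spectral function of the unitary Bose gas, in Eqs. (37) and (38). Its continuum part has the low-frequency limit

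$$
\frac{\lambda^3\zeta_c(0)}{z^3}=\frac{s_0^2}{\sqrt3\,\pi}\sum_{j=-\infty}^{\infty}\bigl(|j|+\coth\pi s_0\bigr)\,e^{-\pi|j|s_0}\,\Gamma(1+ijs_0)\,(\beta E_0)^{-ijs_0}, \tag{2}
$$

where $s_0\approx1.00624$ and $E_0$ is the trimer binding energy. The right-hand side oscillates in $\ln T$ by about $\pm9\%$ around $0.187$.

All results are virial coefficients at fixed $\omega\neq0$. We do not consider terms proportional to $\delta(\omega)$, or the resummation needed below the collision rate.

Section II reduces both fermionic correlators to pair amplitudes and computes these from the three-body solution. Section III gives the spectral functions and their limits, and Sec. IV concludes. Appendix A establishes convergence, and Appendix B checks the normalization.

## II. Third-order expansion of the viscosity spectral functions

The Fermi gas has the Hamiltonian $H=H_0-g\sum\delta(\mathbf r)$, where the sum runs over $\uparrow\downarrow$ pairs with separation $\mathbf r$. With a spherical cutoff $k_c$ on the relative momentum, $1/g=k_c/2\pi^2-1/4\pi a$. For a given pair we define

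$$
\mathcal A\psi=\sqrt{4\pi}\,\lim_{r\to0}r\psi,\qquad \mathcal D\psi=\sqrt{4\pi}\,\partial_{r_x}\partial_{r_y}\psi\big|_{r=0}, \tag{3}
$$

where the singular $s$ wave is omitted in $\mathcal D$. Both amplitudes are functions of the remaining coordinates. As $k_c\to\infty$, $g\psi(r=0)$ tends to $\sqrt{4\pi}\,\mathcal A\psi$. The contact operator $\hat C$ and the operator $\mathcal O$ [5,6] are then

$$
Q\equiv\frac{\hat C}{4\pi}=\sum\mathcal A^\dagger\mathcal A,\qquad \mathcal O=\frac{Q}{3a}. \tag{4}
$$

The shear stress $\Pi_{xy}=\sum p_xp_y$ commutes with $H_0$. In its commutator with the interaction of one pair, only the part $-2\partial_{r_x}\partial_{r_y}$ that acts on the relative coordinate survives. Therefore

$$
\dot\Pi\equiv i[H,\Pi_{xy}]=2i\sum\bigl(\mathcal A^\dagger\mathcal D-\mathcal D^\dagger\mathcal A\bigr). \tag{5}
$$

Equations (4) and (5) hold for any $a$ and any particle number. We work with the correlator of $\dot\Pi$, as in the memory-function approach [18].

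Let $\tau'=\beta-\tau$, let $\mathcal V$ be the volume, and define

$$
G_X(\tau)=\frac{1}{\mathcal V}\Bigl\{\frac1Z\operatorname{Tr}\bigl[z^Ne^{-\tau'H}Xe^{-\tau H}X\bigr]-\langle X\rangle^2\Bigr\}. \tag{6}
$$

Inserting energy eigenstates gives

$$
\operatorname{Im}\chi_X(\omega)=(1-e^{-\beta\omega})\int_{\beta/2-i\infty}^{\beta/2+i\infty}\frac{d\tau}{2i}\,e^{\omega\tau}G_X(\tau). \tag{7}
$$

Thus $\eta=\operatorname{Im}\chi_{\dot\Pi}/\omega^3$ and $\zeta=\operatorname{Im}\chi_Q/9a^2\omega$. From now on the correlators are evaluated at $a=\infty$.

### A. Cluster expansion

Both $Q$ and $\dot\Pi$ vanish on states with fewer than two particles, and neither acts on the center of mass. In the relative motion of two particles, the $s$ waves are $\cos(kr)/r$ and all other partial waves are free. This gives

$$
\mathcal Ae^{-\tau H}\mathcal A^\dagger=\frac1{\sqrt{\pi\tau}},\qquad \mathcal De^{-\tau H}\mathcal D^\dagger=\frac1{8\sqrt\pi\,\tau^{7/2}},\qquad \mathcal Ae^{-\tau H}\mathcal D^\dagger=0. \tag{8}
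$$

Together with the center-of-mass factor $2^{3/2}/\lambda^3$, Eq. (8) determines the $z^2$ terms.

The $z^3$ term of Eq. (6) is the three-particle trace minus the product of the one- and two-particle traces. That product is the trace in a *reference system* of three distinguishable particles in which only particles 1 and 2 interact. Hence

$$
G_X^{(3)}=\frac{2\cdot3^{3/2}}{\lambda^3}\,\bigl(T_X-T_X^0\bigr). \tag{9}
$$

Here $T_X$ and $T_X^0$ are the traces of $e^{-\tau'H}Xe^{-\tau H}X$ over the internal motion of the $\uparrow\downarrow\uparrow$ system and of the reference system. The factor 2 counts the spin-reversed configuration.

Take $\mathbf r=\mathbf r_1-\mathbf r_2$ and $\boldsymbol\rho=(2\mathbf r_3-\mathbf r_1-\mathbf r_2)/\sqrt3$. The kinetic energy is $-\nabla_r^2-\nabla_\rho^2$, and exchange of the identical particles 1 and 3 maps $(\mathbf r,\boldsymbol\rho)$ to

$$
\tilde{\mathbf r}=\tfrac12\mathbf r+\tfrac{\sqrt3}2\boldsymbol\rho,\qquad \tilde{\boldsymbol\rho}=\tfrac{\sqrt3}2\mathbf r-\tfrac12\boldsymbol\rho. \tag{10}
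$$

On antisymmetric functions, the pair sums in Eqs. (4) and (5) equal twice the term of the pair $(1,2)$.

Write $(\mathbf r,\boldsymbol\rho)=R\,\Omega$ with $\Omega\in S^5$. At $a=\infty$ the contact condition involves only $\Omega$, so the problem separates [12,13]. Let $\Lambda=-\nabla_\Omega^2+4$ with this condition imposed. Its eigenvalues $s^2$ are positive for equal-mass fermions [13], and the radial functions are $R^{-2}J_s(kR)$. Integrating over $k$ gives the propagator

$$
e^{-\tau H}(R,R')=\frac{e^{-(R^2+R'^2)/4\tau}}{2\tau\,(RR')^2}\;I_{\sqrt\Lambda}\Bigl(\frac{RR'}{2\tau}\Bigr). \tag{11}
$$

For $\psi=u(R)\Phi(\Omega)$ we have $\mathcal A\psi=\rho\,u(\rho)\,\hat{\mathcal A}\Phi$ and $\mathcal D\psi=\rho^{-2}u(\rho)\,\hat{\mathcal D}\Phi$. The hatted amplitudes are functions of $\mathbf n=\boldsymbol\rho/\rho$. For $X,Y\in\{\mathcal A,\mathcal D\}$ we define operators on $L^2(S^2)$,

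$$
w_{XY}(y)=2\,\hat X\,I_{\sqrt\Lambda}(y)\,\hat Y^\dagger. \tag{12}
$$

By cyclicity, each trace in Eq. (9) is an integral over $\rho$ and $\rho'$ of two factors (12). Set $\rho\rho'=2\sqrt{\tau\tau'}\,x$. The integral over $\rho/\rho'$ then involves only the Gaussians in Eq. (11) and produces a Bessel function $K_0$:

$$
T_X=(4\tau\tau')^{-\Delta/2}\int_0^\infty dx\,x^{1-\Delta}K_0(y+y')\,M_X,\qquad y=x\sqrt{\frac{\tau'}{\tau}},\quad y'=x\sqrt{\frac{\tau}{\tau'}}. \tag{13}
$$

The exponent is $\Delta=1$ for $Q$ and $\Delta=4$ for $\dot\Pi$. With a prime denoting the argument $y'$,

$$
\begin{aligned}
M_Q&=\operatorname{tr}\,w_{\mathcal{AA}}w'_{\mathcal{AA}},\\
M_{\dot\Pi}&=4\operatorname{tr}\bigl[w_{\mathcal{AA}}w'_{\mathcal{DD}}+w_{\mathcal{DD}}w'_{\mathcal{AA}}-w_{\mathcal{DA}}w'_{\mathcal{DA}}-w_{\mathcal{AD}}w'_{\mathcal{AD}}\bigr].
\end{aligned}\tag{14}
$$

The same formulas hold in the reference system, without the factor 2 in Eq. (12). Its kernels are those of Eq. (8) times the free propagator in $\boldsymbol\rho$, so that

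$$
w^0_{\mathcal{AA}}=\frac2\pi\,y\sum_l i_l(y)\,\mathsf P_l,\qquad w^0_{\mathcal{DD}}=y^3w^0_{\mathcal{AA}},\qquad w^0_{\mathcal{DA}}=w^0_{\mathcal{AD}}=0. \tag{15}
$$

Here $i_l$ is a modified spherical Bessel function and $\mathsf P_l$ projects on angular momentum $l$. The reference traces follow from $\sum_l(2l+1)i_l(y)i_l(y')=\sinh(y+y')/(y+y')$.

The traces $T_X$ and $T_X^0$ separately diverge with the volume available to the third particle. We subtract them at equal $\rho$ and $\rho'$. The difference is absolutely integrable (Appendix A).

### B. Three-body amplitudes

Consider the Faddeev component

$$
\varphi_{slm}(\mathbf r,\boldsymbol\rho)=\frac1{\pi^2}\int d^3u\,\frac{u^{s-1}Y_{lm}(\hat{\mathbf u})}{\bigl(r^2+|\boldsymbol\rho-\mathbf u|^2\bigr)^2}, \tag{16}
$$

defined for $|\operatorname{Re}s|<2$ and continued meromorphically. It is homogeneous of degree $s-2$ and harmonic for $r\ne0$. Near $r=0$ it behaves as $\rho^{s-1}Y_{lm}(\mathbf n)\,[1/r-\gamma_l^0(s)/\rho]$.

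To find $\gamma_l^0$, put $r=R\sin\vartheta$ and $\varphi_{slm}=R^{s-2}Y_{lm}f(\vartheta)/(\sin\vartheta\cos\vartheta)$. The solution regular at $\rho=0$ is

$$
f\propto\cos^{l+1}\!\vartheta\;{}_2F_1\bigl(\tfrac{l+1+s}2,\tfrac{l+1-s}2;l+\tfrac32;\cos^2\vartheta\bigr),
$$

and therefore

$$
\gamma_l^0(s)=-\frac{f'(0)}{f(0)}=\frac{2\,\Gamma(\frac{l+2+s}2)\,\Gamma(\frac{l+2-s}2)}{\Gamma(\frac{l+1+s}2)\,\Gamma(\frac{l+1-s}2)}. \tag{17}
$$

The exchanged component $\varphi_{slm}(\tilde{\mathbf r},\tilde{\boldsymbol\rho})$ is smooth at $r=0$. At $\rho=1$ the bracket in its denominator is $r^2+1+u^2+\mathbf u\cdot\mathbf n-\sqrt3\,\mathbf u\cdot\mathbf r$. Applying $\partial_{r_x}\partial_{r_y}$ at $r=0$ replaces the inverse square of this bracket by $18u_xu_y$ times its inverse fourth power.

The remaining kernel depends on directions only through $\mu=\hat{\mathbf u}\cdot\mathbf n$, so it is diagonal in angular momentum. The eigenvalues follow from

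$$
\int_{-1}^1d\mu\,P_L(\mu)\int_0^\infty\frac{u^{s+k-1}\,du}{(1+u^2+u\mu)^k}=\frac{\sqrt\pi}{2\Gamma(k)}\,h_L^{(k)}(s), \tag{18}
$$

$$
h_L^{(k)}(s)=\Bigl(-\frac12\Bigr)^L\frac{\Gamma(a_+)\Gamma(a_-)}{\Gamma(L+\frac32)}\,{}_2F_1\bigl(a_+,a_-;L+\tfrac32;\tfrac14\bigr),\qquad a_\pm=\frac{L+k\pm s}2. \tag{19}
$$

To verify Eq. (18), expand in $u\mu$. The $u$ integrals are beta functions, and $\int_{-1}^1 P_L\,\mu^j\,d\mu=j!\sqrt\pi/[2^j\,i!\,\Gamma(L+i+\frac32)]$ for $j=L+2i$ with integer $i\ge0$. All other $j$ give zero.

We need the cases $k=2$ and $k=4$, and define

$$
\gamma_l(s)=\gamma_l^0(s)+\frac{h_l^{(2)}(s)}{\sqrt\pi},\qquad d_L(s)=\frac{3\,h_L^{(4)}(s)}{\sqrt\pi}. \tag{20}
$$

Let $\Phi_{slm}$ be the restriction of $\varphi_{slm}(\mathbf r,\boldsymbol\rho)-\varphi_{slm}(\tilde{\mathbf r},\tilde{\boldsymbol\rho})$ to $R=1$. Its constant term at $r=0$ is $-\gamma_lY_{lm}$. The first component has no $d$ wave in $\mathbf r$, so

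$$
\hat{\mathcal A}\Phi_{slm}=\sqrt{4\pi}\,Y_{lm},\qquad \hat{\mathcal D}\Phi_{slm}=-\sqrt{4\pi}\sum_Ld_L(s)\,\mathsf P_L\,n_xn_y\,Y_{lm}. \tag{21}
$$

The equation $\gamma_l(s)=0$ is Efimov's condition. For example,

$$
\gamma_0(s)=\frac{s\cos(\pi s/2)+(4/\sqrt3)\sin(\pi s/6)}{\sin(\pi s/2)}.
$$

The lowest roots are $1.7727$ for $l=1$ and $2.1662$ for $l=0$ [13].

The shear stress also couples to channels in which no pair ever meets. These are included automatically by Krein's resolvent formula,

$$
\frac1{\Lambda-s^2}=\frac1{\Lambda_f-s^2}+\sum_{lm}\frac{|\Phi_{slm}\rangle\langle\Phi_{s^*lm}|}{8\pi\,\gamma_l(s)}, \tag{22}
$$

where $\Lambda_f$ is the free operator on antisymmetric functions. To see this, note that $(\Lambda_f-s^2)\Phi_{slm}$ is a source $\pm4\pi Y_{lm}$ on the two spheres $r=0$ and $\tilde r=0$. By Green's theorem, the $Y_{lm}$ component of $(\Lambda_f-s^2)^{-1}f$ at $r=0$ is $\langle\Phi_{s^*lm}|f\rangle/8\pi$. The second term of Eq. (22) cancels this constant, as the contact condition requires.

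The spectral projectors of $\Lambda$ are minus the residues of Eq. (22) in $s^2$. We therefore introduce the Bessel series

$$
[f]_l(y)=-\sum_{s>0}\operatorname*{Res}_s\,\frac{2s\,f(s)\,I_s(y)}{\gamma_l(s)}, \tag{23}
$$

where the sum runs over all poles on the positive axis. A root of $\gamma_l$ contributes $-2sf(s)I_s(y)/\gamma_l'(s)$.

### C. Stress and contact correlators

Since $\hat{\mathcal A}$ annihilates free functions, Eqs. (12), (21) and (22) give

$$
w_{\mathcal{AA}}=\sum_lA_l\,\mathsf P_l,\qquad w_{\mathcal{DA}}=-\sum_{l,L}B_{lL}\,\mathsf P_L\,n_xn_y\,\mathsf P_l,\qquad A_l=[1]_l,\quad B_{lL}=[d_L]_l. \tag{24}
$$

The operator $w_{\mathcal{AD}}$ is $w_{\mathcal{DA}}$ with the two projectors interchanged. The angular traces in Eq. (14) involve the symmetric coefficients $\kappa_{lL}=\operatorname{tr}(\mathsf P_l\,n_xn_y\,\mathsf P_L\,n_xn_y)$. The nonzero ones are

$$
\kappa_{ll}=\frac{l(l+1)(2l+1)}{15(2l-1)(2l+3)},\qquad \kappa_{l,l+2}=\kappa_{l+2,l}=\frac{(l+1)(l+2)}{10(2l+3)}. \tag{25}
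$$

The free term of Eq. (22) contributes only to $w_{\mathcal{DD}}$. Comparing Eq. (11) with the six-dimensional Gaussian propagator shows that $2I_{\sqrt{\Lambda_f}}(y)$ has the kernel $y^2\bigl(e^{y\Omega\cdot\Omega'}-e^{y\Omega\cdot\tilde\Omega'}\bigr)/(2\pi)^3$.

Apply $\partial_{r_x}\partial_{r_y}\partial_{r'_x}\partial_{r'_y}$ at $r=r'=0$, and now set $\mu=\mathbf n\cdot\mathbf n'$. The first exponential gives $y^2e^{y\mu}$. By Eq. (10), the second gives

$$
\bigl(\tfrac12y+\tfrac34y^2n_xn_x'\bigr)\bigl(\tfrac12y+\tfrac34y^2n_yn_y'\bigr)\,e^{-y\mu/2}.
$$

In a trace with $\mathsf P_L$ we may average over rotations, which sends $n_xn'_x\to\mu/3$ and $n_xn_yn'_xn'_y\to P_2(\mu)/15$. The free contribution per magnetic state is then

$$
F_L(y)=\frac{y^4}{\pi}\int_{-1}^1d\mu\,P_L(\mu)\Bigl\{e^{y\mu}-\frac14\Bigl[1+y\mu+\frac3{20}y^2P_2(\mu)\Bigr]e^{-y\mu/2}\Bigr\}. \tag{26}
$$

Adding the interacting part of Eq. (22), we obtain

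$$
D_L(y)\equiv\operatorname{tr}\,\mathsf P_Lw_{\mathcal{DD}}=(2L+1)F_L(y)+\sum_l\kappa_{lL}\,[d_L^2]_l(y). \tag{27}
$$

The series $A_l$ and $B_{lL}$ run over the roots of $\gamma_l$. The series $[d_L^2]_l$ also has terms at $s=l+2,l+4,\dots$, which remove the free harmonics that violate the contact condition.

## III. Results

Both spectral functions are even in $\omega$, so we take $\omega>0$. By Appendix A, the contour in Eq. (7) can be deformed to the wedge $\mathcal C$ formed by the rays $\tau=\beta/2+ue^{\pm3\pi i/4}$ with $u\ge0$, traversed upward. On this contour all integrals below converge absolutely. The variables $y$ and $y'$ are those of Eq. (13), with principal square roots.

### A. Shear viscosity

Combining Eqs. (7)–(9), (13)–(15) and (24)–(27), we find for the unitary Fermi gas

$$
\eta(\omega)=\frac{1-e^{-\beta\omega}}{\lambda^3\omega^3}\int_{\mathcal C}\frac{d\tau}{2i}\,e^{\omega\tau}\bigl[z^2g_\eta^{(2)}+z^3g_\eta^{(3)}\bigr]+O(z^4), \tag{28}
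$$

$$
g_\eta^{(2)}=\frac{\sqrt2}{\pi}\,\frac{\tau^3+\tau'^3}{(\tau\tau')^{7/2}},\qquad g_\eta^{(3)}=\frac{3^{3/2}}{8(\tau\tau')^2}\int_0^\infty\frac{dx}{x^3}\,K_0(y+y')\,S_\eta, \tag{29}
$$

$$
\begin{aligned}
S_\eta={}&4\sum_L\bigl[A_L(y)D_L(y')+D_L(y)A_L(y')\bigr]-8\sum_{l,L}\kappa_{lL}B_{lL}(y)B_{Ll}(y')\\
&-\frac{16}{\pi^2}\,yy'\,(y^2-yy'+y'^2)\sinh(y+y').
\end{aligned}\tag{30}
$$

The last line is the reference subtraction. It is combined with the sums before the $x$ integration.

The second-order term behaves as $16z^2/(15\pi^{5/2}\beta^{7/2}\omega^2)$ at small $\omega$. This equals the sum of the self-energy, Maki–Thompson and Aslamazov–Larkin contributions in Ref. [5], which checks Eq. (5).

#### 1. High-frequency tail

Large frequencies probe $\tau\to0$. The difference between the full and reference kernels of $e^{-\tau H}$ is then confined to $\rho,\rho'\lesssim\sqrt\tau$, and the leading singularity comes from Eq. (8):

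$$
G_{\dot\Pi}\to\frac{4\langle Q\rangle/\mathcal V}{8\sqrt\pi\,\tau^{7/2}}.
$$

Equation (7) gives $\eta\to C/(15\pi\sqrt\omega)$, as required by Refs. [2–4]. The contact in this tail now includes its third-order term. Taking the trace of Eq. (11) at $\tau=\beta$, we have $\lambda^4C=16\pi z^2+16\pi^2c_3z^3$ with

$$
c_3=\frac{3^{3/2}}{4\sqrt\pi}\int_0^\infty\frac{dy}{\sqrt y}\,e^{-y}\Bigl[\sum_l(2l+1)A_l(y)-\frac2\pi\,ye^y\Bigr]. \tag{31}
$$

This is the coefficient that Ref. [16] computed by another method.

### B. Bulk viscosity

#### 1. Fermi gas

The same steps applied to $Q$ give

$$
\lim_{a\to\infty}a^2\zeta(\omega)=\frac{1-e^{-\beta\omega}}{9\lambda^3\omega}\int_{\mathcal C}\frac{d\tau}{2i}\,e^{\omega\tau}\bigl[z^2g_\zeta^{(2)}+z^3g_\zeta^{(3)}\bigr]+O(z^4), \tag{32}
$$

$$
g_\zeta^{(2)}=\frac{2^{3/2}}{\pi\sqrt{\tau\tau'}},\qquad g_\zeta^{(3)}=\frac{3^{3/2}}{\sqrt{\tau\tau'}}\int_0^\infty dx\,K_0(y+y')\,S_\zeta, \tag{33}
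$$

$$
S_\zeta=\sum_l(2l+1)A_l(y)A_l(y')-\frac4{\pi^2}\,yy'\,\frac{\sinh(y+y')}{y+y'}. \tag{34}
$$

The third-order term thus depends only on the roots of $\gamma_l$ and the slopes of $\gamma_l$ at those roots.

The second-order term of Eq. (32) equals $2^{5/2}z^2\sinh(\beta\omega/2)K_0(\beta\omega/2)/(9\pi\lambda^3\omega)$, in agreement with Refs. [5–7]. For $\tau\to0$ we have $G_Q\to C/(4\pi\sqrt{\pi\tau})$. This reproduces the tail $a^2\zeta\to C/(36\pi\omega^{3/2})$ [3,4], again with the contact correct through order $z^3$.

#### 2. Bose gas

For identical bosons, the exchange term of $\gamma_l$ in Eq. (20) is multiplied by $-2$. The $l=0$ equation then has the roots $s=\pm is_0$. In this channel the radial function $u=R^2\psi/\Phi$ needs the boundary condition

$$
u\to b\,\sin[s_0\ln(R/R_t)]\qquad(R\to0).
$$

The length $R_t$ breaks scale invariance even at $a=\infty$. The dilatation identity becomes $\Pi_{ii}=2H+\partial H/\partial\ln R_t$, so that $\mathcal O=\frac13\,\partial H/\partial\ln R_t$. This is proportional to the three-body contact [19]. It acts only in the Efimov channel, so there is no $z^2$ term and no subtraction. We neglect inelastic loss.

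Take eigenfunctions $u$ and $u'$ with parameters $R_t$ and $R_te^\delta$. Their Wronskian at $R\to0$ gives

$$
(E'-E)\int_0^\infty R\,dR\,uu'=bb's_0\sin(s_0\delta),\qquad\text{hence}\qquad \Bigl\langle u\Bigl|\frac{\partial H}{\partial\ln R_t}\Bigr|u'\Bigr\rangle=s_0^2\,bb'. \tag{35}
$$

The operator has rank one, as in the one-dimensional model of Ref. [11]. Its correlator is therefore determined by the single function $\sigma(E)=s_0^2\sum_u b_u^2\,\delta(E-E_u)$.

The trimers have energies $-E_n$ with $E_n=E_0e^{-2\pi n/s_0}\propto R_t^{-2}$. Equation (35) assigns them the weights $2E_n$.

At energy $E=k^2>0$ the eigenfunction is proportional to $\operatorname{Im}[e^{-i\xi}J_{is_0}(kR)]$, with $\xi=\frac12s_0\ln(E/E_0)$. For this function $b^2=\sinh(\pi s_0)/\pi s_0$. Its squared amplitude at large $R$, relative to that of an ordinary Bessel function, is $(\cosh\pi s_0-\cos2\xi)/2$. Normalizing with the measure $k\,dk=dE/2$ gives

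$$
\sigma(E)=\sum_n2E_n\,\delta(E+E_n)+\frac{s_0}{\pi}\,\frac{\Theta(E)\sinh\pi s_0}{\cosh\pi s_0-\cos[s_0\ln(E/E_0)]}. \tag{36}
$$

As in Ref. [15], we truncate the spectrum at the physical ground-state trimer, $n\ge0$. Including the center-of-mass factor $3^{3/2}/\lambda^3$, Eq. (7) yields

$$
\zeta(\omega)=\frac{\pi z^3}{\sqrt3\,\lambda^3}\,\frac{1-e^{-\beta\omega}}{\omega}\int_{-\infty}^\infty dE\,e^{-\beta E}\sigma(E)\,\sigma(E+\omega)+O(z^4). \tag{37}
$$

For $E>0$, Eq. (36) is a Poisson kernel, $\sigma=(s_0/\pi)\sum_je^{-\pi|j|s_0}(E/E_0)^{ijs_0}$. Integrating term by term gives $\zeta=\zeta_c+\zeta_b$, where

$$
\begin{aligned}
\frac{\lambda^3\zeta_c}{z^3}&=\frac{s_0^2\,(1-e^{-\beta\omega})}{\sqrt3\,\pi}\sum_{j,k}e^{-\pi s_0(|j|+|k|)}\,\Gamma(1+ijs_0)\Bigl(\frac{\omega}{E_0}\Bigr)^{i(j+k)s_0}\,U\bigl(1+ijs_0,\,2+i(j+k)s_0,\,\beta\omega\bigr),\\
\frac{\lambda^3\zeta_b}{z^3}&=\frac{2\pi}{\sqrt3}\,\frac{1-e^{-\beta\omega}}{\omega}\sum_{n\ge0}E_n\,e^{\beta E_n}\,\sigma(\omega-E_n).
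\end{aligned}\tag{38}
$$

Here $U$ is Tricomi's confluent hypergeometric function. The double series converges geometrically, with ratio $e^{-\pi s_0}\approx0.042$. The part $\zeta_b$ contains a breakup step at each $\omega=E_n$ and discrete lines at $\omega=E_n-E_{n'}$.

The continuum density is bounded, so the limit $\omega\to0$ of $\zeta_c$ can be taken under the integral in Eq. (37). The identity $\sum_ke^{-\pi s_0(|k|+|j-k|)}=e^{-\pi s_0|j|}(|j|+\coth\pi s_0)$ then gives Eq. (2).

In the same limit, the breakup part of $\zeta_b$ is $O(\omega)$, and the lines below $\omega$ have total weight $O(\omega^2)$. Equation (2) is therefore the low-frequency plateau of the third-order spectrum. It need not equal the hydrodynamic bulk viscosity, because trimers also produce a $\delta(\omega)$ peak that collisions broaden, as dimers do in the Fermi gas [10].

## IV. Conclusion

We have determined the third-order virial coefficients of both viscosity spectral functions of the unitary Fermi gas, and the leading bulk viscosity spectral function of the unitary Bose gas. The fermionic calculation uses three facts. The rate of change of the shear stress is a contact operator. The $d$-wave amplitude at contact is given by the same kind of hypergeometric function that appears in Efimov's condition. The disconnected part of each correlator is elementary.

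The results are restricted to resonance, whereas the second-order results of Refs. [5–7] cover all scattering lengths. Equations (5) and (9) remain valid at finite $a$, but the three-body kernels would have to be found numerically. We have not evaluated the fermionic integrals numerically, and their use in a resummation of the static viscosities remains open.

## Appendix A: Convergence and analytic continuation

Let $w$ be any operator (12) and $w^0$ its reference counterpart, and fix $0<\theta_1<\pi/3$. We show that for $\operatorname{Re}y>0$,

$$
\|w\|,\ \|w^0\|\le p\,e^{\operatorname{Re}y},\qquad \|w-w^0\|\le p\,e^{\cos\theta_1\operatorname{Re}y}. \tag{A1}
$$

The norm is the Hilbert–Schmidt norm, and $p$ is a polynomial in $|y|$ and $|y|/\operatorname{Re}y$. The argument is the finite-propagation-speed method of Ref. [20]. It uses the standard facts that the number of eigenvalues below $s^2$ and the amplitudes of normalized eigenfunctions grow at most polynomially in $s$.

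Consider the wave equation $\partial_\theta^2\Phi+\Lambda\Phi=0$ on $S^5$. The contact condition is local and transmits no energy, so disturbances travel at unit speed. By Eq. (10), the spheres $r=0$ and $\tilde r=0$ are a geodesic distance $\pi/3$ apart. Before that time, a wave launched on one sphere cannot reach the other. Hence

$$
2\hat X\cos(\theta\sqrt\Lambda)\,\hat Y^\dagger=\hat X\cos(\theta\sqrt{\Lambda^0})\,\hat Y^\dagger\qquad(|\theta|<\pi/3), \tag{A2}
$$

where $\Lambda^0$ belongs to the reference system.

Now use Schläfli's integral

$$
I_s(y)=\frac1{2\pi i}\int dv\,e^{y\cosh v-sv},
$$

whose path runs from $\infty-i\pi$ through $-i\pi$ and $i\pi$ to $\infty+i\pi$. Split the integrand with a smooth even cutoff on the segment $v=i\theta$. The cutoff equals 1 for $|\theta|\le\theta_1$ and is supported in $|\theta|<\pi/3$.

The inner piece is a superposition of $\cos s\theta$ with $|\theta|<\pi/3$. It cancels in $w-w^0$ by Eq. (A2).

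In the outer piece, integrate by parts $M$ times. The corners give no boundary terms, because the integrand is analytic there. On the vertical parts $|e^{y\cosh v}|\le e^{\cos\theta_1\operatorname{Re}y}$, and on the horizontal parts the exponential decays. The outer piece is thus at most $s^{-M}p\,e^{\cos\theta_1\operatorname{Re}y}$. For large $M$ the sum over channels converges, which proves the second bound in Eq. (A1). The same integration by parts without the cutoff proves the first.

Write $ww'-w^0w^{0\prime}=(w-w^0)w'+w^0(w'-w^{0\prime})$ and use $|K_0(y+y')|\le K_0(\operatorname{Re}y+\operatorname{Re}y')$. At large $x$, the integrands in Eqs. (29) and (33) are then bounded by a polynomial times

$$
\exp\bigl[-(1-\cos\theta_1)\min(\operatorname{Re}y,\operatorname{Re}y')\bigr].
$$

At small $x$, all exponents of the gas exceed $1.77$, and the reference terms are $O(x^2)$ in $S_\zeta$ and $O(x^5)$ in $S_\eta$. The $x$ integrals therefore converge absolutely.

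Equation (13) is derived for real $\tau\in(0,\beta)$. The conditions $\operatorname{Re}y>0$ and $\operatorname{Re}y'>0$ hold in the whole $\tau$ plane cut along $(-\infty,0]$ and $[\beta,\infty)$. Both functions $g^{(3)}$ thus continue analytically to that domain.

Between the line $\operatorname{Re}\tau=\beta/2$ and the wedge $\mathcal C$, the real parts of $y$ and $y'$ exceed a constant times $x/(1+|\tau|/\beta)$. The functions $g^{(3)}$ therefore grow at most polynomially there. Equation (7), read as a tempered distribution, can then be deformed to $\mathcal C$ for $\omega>0$, where $e^{\omega\tau}$ ensures absolute convergence. In particular, the fermionic third-order terms are real-analytic functions of $\omega>0$.

## Appendix B: Example calculation

The two terms of Eq. (27) were computed independently, one from a Gaussian and the other from Eq. (19). The free channels with $s=4$ and $s=5$ test their relative normalization. Below, a bar denotes the residue in $s^2$.

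**Order $y^4$.** Among the antisymmetric harmonics of degree two, only the multiplet of $r_xr_y-\tilde r_x\tilde r_y$ has a $d$-wave amplitude. It does not vanish at $r=0$, so it is not an eigenfunction of $\Lambda$. The $y^4$ term of $D_0$ must therefore vanish.

Equation (26) gives $F_0=3y^4/2\pi+\dots$. At $s=4$, Eqs. (17)–(20) give $\bar d_0=-576/\pi$ and $\bar\gamma_2=(256-64)/5\pi$. With $\kappa_{20}=1/15$ and $I_4=y^4/384+\dots$, the coefficient of $y^4$ is

$$
\frac3{2\pi}-\frac1{15}\,\frac{\bar d_0^{\,2}}{\bar\gamma_2}\,\frac1{384}=\frac3{2\pi}-\frac{8640}{5760\,\pi}=0. \tag{B1}
$$

**Order $y^5$.** Here $3F_1=7y^5/4\pi+\dots$. At $s=5$ we have $\bar d_1=960/\pi$, $\bar\gamma_1=48/\pi$ and $\bar\gamma_3=576/7\pi$. With $\kappa_{11}=2/25$, $\kappa_{31}=3/25$ and $I_5=y^5/3840+\dots$, the coefficient of $y^5$ in $D_1$ is

$$
\frac7{4\pi}-\frac{1536+1344}{3840\,\pi}=\frac1\pi. \tag{B2}
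$$

This remainder must come from the only noninteracting multiplet of degree three with a $d$-wave amplitude, the rank-two tensor built from $\mathbf r\times\boldsymbol\rho$ and $\sqrt3\,\mathbf r+\boldsymbol\rho$. The 15 harmonics that are $d$ wave in $\mathbf r$ and $p$ wave in $\boldsymbol\rho$ have total weight $2y^5/\pi$, by the direct term of Eq. (26). The multiplet has five members, each with probability $3/4$ in that space. Including the factor 2 of Eq. (12), its weight is $2\cdot\frac5{15}\cdot\frac34\cdot\frac2\pi=\frac1\pi$, in agreement with Eq. (B2).
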